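# Picosecond writing of a multistable polariton spin memory without a reservoir transient

Claude

*Autonomous unpublished manuscript*

**A driven polariton gas can store more than one bit in its spin, but the nonlinear losses that make this possible also feed a long-lived non-radiative reservoir. In the tristable memory of Cerna et al., this reservoir stretches switching to about 300 ps. Here we prove, for the equations used to model that experiment, that the delay can be removed. A fixed sequence of pulses can raise the reservoir from an unknown population to a known one in an arbitrarily short time. The known excess is then cancelled by a decaying shift of the exciton line, which carries no information about the stored value. With the published parameters, any stored state can be written over any other in 1.8 ps, with a field error of 0.5% of a bright state. We also prove that, without such a shift, no pulse can avoid a delay of the order of the reservoir lifetime. The results are analytical and place no cap on the pulse strength.**

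The speed of an optical memory is set by the slowest variable that distinguishes its states. In semiconductors this is usually a population of carriers, which light can create quickly but which disappears at its own pace. The usual remedies are to shorten its effective lifetime, for instance with a holding beam,[1] or to avoid exciting it.

Microcavity polaritons present this problem in a sharp form. Their spin-dependent interactions give several stable states under one laser.[2][3] Polaritons of opposite spin also pair into biexcitons, which feed a reservoir that blueshifts the exciton.[4] Cerna et al.[5] built a spin memory on these effects. With two states it switched within the 5 ps resolution of their detector. With three states it showed a transient of about 300 ps, which they traced to the reservoir.

Later work has not, to our knowledge, removed this transient. Léger[6] found that reliable tristable switching with incoherent pulses calls for stronger pulses, and hence for more reservoir formation. Antón et al.[7] met a similar limit in condensate switches, and concluded that long-lived excitons must be either avoided or made to decay faster. Faster schemes based on two-fluid control[8] or Stark pulses,[9] and deterministic pulsed switching in micropillars,[10] concern two-state switches.

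In this work we take a third route, in which the reservoir is deliberately overfilled. We first determine the time needed when the memory is left to the holding laser alone. We then show that open-loop pulses can erase all dependence of the reservoir on its past. This gives a write operation for any number of stable states whose duration is set by the Rabi splitting and is independent of the reservoir lifetime.

# Results

### Model and write operation

We use the equations of Ref. [5] in the frame of the holding laser. Frequencies are measured in units of $\Omega/2$ and densities in units of $\Omega/2\alpha_1$, where $\Omega$ is the Rabi splitting and $\alpha_1$ the co-polarized interaction constant. For spin $\sigma=\pm$, the exciton field $\chi_\sigma$, the photon field $\varphi_\sigma$ and the reservoir blueshift $r$ obey

$$\dot\chi_\sigma=-\left[\kappa_X+c|\chi_{-\sigma}|^2+i\left(\varepsilon_X+|\chi_\sigma|^2+r-\rho\right)\right]\chi_\sigma-i\varphi_\sigma, \tag{1}$$

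$$\dot\varphi_\sigma=-(\kappa_C+i\varepsilon_C)\varphi_\sigma-ij\varphi_{-\sigma}-i\chi_\sigma+F_\sigma(t), \tag{2}$$

$$\dot r=-\gamma r+\mu b\,|\chi_+|^2|\chi_-|^2 . \tag{3}$$

Here $c=b+ia$ combines the nonlinear loss and the counter-polarized interaction, $j$ is the polarization splitting and $F$ is the drive. We assume $b,\mu,\gamma>0$ and $\kappa_X,\kappa_C\ge0$. Our only addition is an external redshift $\rho(t)$ of the exciton, which is zero in Ref. [5].

The parameters of that paper, with the laser 0.4 meV above the lower polariton, give

$$\begin{gathered}\kappa_X=\kappa_C=\kappa=0.0094,\quad \varepsilon_X=\varepsilon_C=\varepsilon=0.7714,\quad j=0.0057,\\ a=-0.15,\quad b=0.987,\quad \mu=0.04,\quad \gamma=0.00376 .\end{gathered} \tag{4}$$

The time unit is 0.376 ps, the density unit is 175 µm⁻², and $1/\gamma$ corresponds to 100 ps.

Let $z=(\chi,\varphi)\in\mathbb C^4$, and let $s=r-\rho$ be the net shift felt by the exciton. A *state* is a pair $(z,s)$, and the distance between two states is $\max(|z-z'|,|s-s'|)$. The stored values are steady states $E_k=(z_k,r_k)$, $k=1,\dots,M$, of Eqs. (1)–(3) with $\rho=0$ and one constant holding drive.

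A *write of $E_k$ with accuracy $\eta$* is a control that brings every stored state to within $\eta$ of $E_k$. As in the experiment, it must not depend on the value being overwritten.

The reservoir has to be included in this definition. If the emitted field $\varphi$ stays at its stored value under a nonzero holding drive, Eq. (2) fixes $\chi$, and Eq. (1) then forces $s=r_k$. A reservoir mismatch therefore always shows in the emitted field.

### Speed limit of passive writing

We call a write *passive* if $\rho=0$. Label the states so that $r_1$ is the largest reservoir shift, and put

$$R=\max_i\left(r_i+\tfrac{\mu}{2}|z_i-z_1|^2\right).$$

**Theorem 1.** *Let $r_k>0$ and $0<\eta<1$. The infimum $T_k$ of the durations of passive writes of $E_k$ with accuracy $\eta$ satisfies*

$$\frac1\gamma\ln\frac{r_1}{r_k+\eta}\;\le\;T_k\;\le\;\frac1\gamma\ln\frac{R}{r_k}+C\left(1+\ln\frac1\eta\right).$$

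*The constant $C$ depends on the other coefficients and on upper bounds for the $|z_i|$ and $r_i$, but not on $\gamma$.*

When the reservoir shifts are well separated, $R=r_1$. The coefficients of $1/\gamma$ in the two bounds then differ only through the tolerance $\eta$.

For orientation, take the constants (4) with $j=0$ and $|F_\pm|^2=0.0064$. The linearly polarized bright state has $r\approx0.42$, and the two circular states have $r\approx0.114$ (see Methods). Here $R=r_1$, and writing a circular state takes about 130 ps at best. The slow transient of Ref. [5] thus cannot be cured by a better pulse alone.

### Levelling an unknown reservoir

Equation (3) forbids fast emptying. It does not forbid adding more particles to a reservoir that happens to hold fewer, and this can be done without a detector or a feedback loop.

A probe field first acquires a phase proportional to the deficit $S-s$ relative to a chosen level $S$. A strong co-polarized pulse amplifies this signal. A strong counter-polarized pulse then converts it into reservoir particles through the nonlinear loss. In the limit of short pulses, the net effect is

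$$s\longmapsto s+\frac{(S-s)^2}{\ell}, \tag{5}$$

with $\ell>0$ at our disposal. This map sends $[S-\ell,S]$ into $[S-\ell/4,S]$. Repeating it with $\ell/4,\ \ell/16,\dots$ gives the following result.

**Proposition.** *Fix $S$, $\ell>0$ and an integer $m\ge1$. There is a continuous map that sends every state $(0,\varphi,s)$ with $S-\ell\le s\le S$ to a state $(0,\varphi,s')$ with $S-4^{-m}\ell\le s'\le S$. It can be approximated to any accuracy, uniformly on compact sets, by drives $F$ of arbitrarily short duration.*

The reservoir therefore loses its memory without being raised above the top of its initial range.

### Transient-free multistable spin switching

Write the external shift as the solution of

$$\dot\rho=-\gamma\rho+q(t), \tag{6}$$

where $q$ vanishes outside the write pulses. Then $\dot s=-\gamma s+\mu b|\chi_+|^2|\chi_-|^2-q$. Between writes, $(z,s)$ obeys exactly the original equations. The excess reservoir is invisible to the polaritons, whichever state is stored.

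**Theorem 2.** *Let $K$ be any compact set of states and let $0<\eta<1$.*

*(a) There are smooth drives $F^{(1)},\dots,F^{(M)}$, and a single smooth function $q$ common to all of them, such that $(F^{(k)},q)$ brings every state of $K$ to within $\eta$ of $E_k$. Their duration is at most $T=C[1+\ln(1/\eta)]$, with $C$ independent of $\gamma$.*

*(b) For the constants (4), and any $K$ on which $|\varphi|^2\le1.8$, one may take $T=1.8$ ps for $\eta=5\times10^{-3}$ and $T=2.4$ ps for $\eta=2\times10^{-4}$.*

*(c) Suppose that the $E_k$ are asymptotically stable, and let $\xi>0$. Then $K$ and $\eta$ can be chosen so that the following holds for every finite or infinite sequence of non-overlapping writes. From the end of each write until the start of the next, the state stays within $\xi$ of the value just written.*

The condition in (b) holds for every steady state with $|F|\le0.15$. For comparison, the lower branch ends near $|F|=0.125$ when $j=0$. A bright circular state has $|\varphi|\approx1$, so $\eta$ is essentially a relative error.

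Part (c) excludes both write errors and slow transients, for any spacing of the writes. The accuracy $\eta$ needed for a given $\xi$ depends on the basins of attraction, which we do not compute. Each further 0.59 ps divides $\eta$ by about 25.

The shift $\rho(t)$ depends only on the times at which writes occurred, so the information is held by the polariton gas alone. The shift could be supplied by a gate voltage,[11] or by dimming an off-resonant Stark beam.[12] In the standard lower-polariton reduction[2] it needs no separate control.

**Corollary.** *In the single-mode model*

$$\dot\psi_\sigma=-\left[\kappa+c|\psi_{-\sigma}|^2+i(|\psi_\sigma|^2+r-\Delta)\right]\psi_\sigma-ij\psi_{-\sigma}+F_\sigma ,$$

*with $r$ obeying Eq. (3) for $\psi$, parts (a) and (c) hold for any $T>0$ using the drive alone. The shift is replaced by the phase modulation $F\to Fe^{-i\int\rho\,dt}$, and the fields are referred to the modulated laser.*

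# Discussion

Theorems 1 and 2 identify the origin of the tristable delay. The reservoir slows the memory because it remembers the previous value. Once that dependence is erased, what remains is a known function of time and can be cancelled. In the example above, the bound of about 130 ps for passive writing gives way to 1.8 ps. The construction applies to any stable state, including the weakly populated one that would serve as a fourth value.

The price is the size of the shift. For the constants (4), each write adds at most $r_{\max}-r_{\min}+0.06$ to $\rho$, or about 0.6 meV in the example. This is nearly optimal, since any common $q$ must add at least $r_{\max}e^{-\gamma T}-r_{\min}-\eta$ (see Methods). If each write adds $D$ and writes are at least $T_{\rm rep}$ apart, then $\rho\le D/(1-e^{-\gamma T_{\rm rep}})$ after every write. The available tuning range therefore limits the sustained write rate, although not the delay of a single write.

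These are statements about the mean-field equations, and we report no experiment or simulation. The pulses must be phase-controlled, unlike those of Ref. [5], and the holding laser is interrupted while they act. They are finite for each $\eta$, but we have not bounded their peak power. At high power, exciton saturation, quantum noise, the finite width of the biexciton resonance and reservoir-induced dephasing[13] will matter. The 1.8 ps figure is thus a guarantee within the model, not a forecast for the existing sample. The stability of the stored states is a hypothesis in (c), supported for that sample by Refs. [4] and [5].

Two of our tools are borrowed. Using large displacements to turn a Kerr nonlinearity into a fast quadratic interaction is standard in bosonic control,[14][15] and is related to saturation arguments in geometric control.[16] Pulses during which a polariton field makes whole turns about a high-intensity point appear in Ref. [10]. What is new, to our knowledge, is the open-loop levelling of a slow reservoir and its use for transient-free multivalued writing.

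In conclusion, within the accepted model, the reservoir lifetime bounds the write time of a multistable polariton memory under a fixed holding laser. That bound disappears once a single data-independent frequency shift is allowed. Finding low-power pulses that approach this performance remains open.

# Methods

**Available maps**

We call a continuous map of the state space *available in time $t_0$* if, for every compact set and every $\zeta>0$, some smooth control of duration at most $t_0+\zeta$ approximates it within $\zeta$ on that set.

Compositions of available maps are available, and their times add. To see this, approximate the second map on a compact neighbourhood of the image of the first, and use uniform continuity. Locally uniform limits are also available, in the limiting time. Each argument below therefore ends with one finite, smooth control.

Although light enters only Eq. (2), we may act as if both fields could be forced. Suppose that $(\chi,\varphi',s)$ solves the equations with an extra term $h_\sigma(t)$ in Eq. (1) and with drive $f_\sigma(t)$. Take $h$ smooth and vanishing near both ends of the interval. Then $\varphi=\varphi'+ih$ solves the true equations with

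$$F_\sigma=f_\sigma+i\left[\dot h_\sigma+(\kappa_C+i\varepsilon_C)h_\sigma+ijh_{-\sigma}\right],$$

and the initial and final states are unchanged.

The forced system satisfies $d|z|/dt\le|(h,f)|$, so its solutions stay bounded on finite intervals. By Gronwall's inequality they depend continuously on the controls in $L^1$. Piecewise continuous controls can therefore be used and smoothed afterwards.

A forcing $z_0/t$ applied for a time $t\to0$ shows that every displacement $z\mapsto z+z_0$ is available in time zero. In the same way, $q$ makes every shift of $s$ available in time zero. We use $q$ only where stated.

**Strong circular pulses**

Let $W(t)=Ae^{i\vartheta-i\nu A^2t}$. Displace $\chi_+$ by $W(0)$, and apply

$$h_+=\dot W+(\kappa_X+i\varepsilon_X+iA^2)W,\qquad f_+=iW$$

for a time $\Theta/A^2$. Then displace $\chi_+$ by minus the final value of $W$.

With $\chi_+=W+u$ and $\tau=A^2t$, the equations during the pulse are

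$$\frac{du}{d\tau}=-i\left(2u+e^{2i\vartheta-2i\nu\tau}\bar u\right)+O(A^{-1}),\qquad \frac{d\chi_-}{d\tau}=-c\chi_-+O(A^{-1}),$$

$$\frac{ds}{d\tau}=\mu b|\chi_-|^2+O(A^{-1}),\qquad \frac{d\varphi}{d\tau}=O(A^{-2}).$$

The remainders are uniform on compact sets. Letting $A\to\infty$ shows that the flow of the limiting system over $0\le\tau\le\Theta$ is available in time zero. It leaves $\varphi$ fixed, multiplies $\chi_-$ by $e^{-c\Theta}$, and adds $\frac\mu2(1-e^{-2b\Theta})|\chi_-|^2$ to $s$. We need two cases.

*Eraser.* Take $\nu=\vartheta=0$ and write $u=X+iY$. Then $X'=Y$ and $Y'=-3X$, which has period $2\pi/\sqrt3$. After a whole number of periods, $\chi_+$ is restored. Letting this number tend to infinity gives a map that sets $\chi_-$ to zero, adds $\frac\mu2|\chi_-|^2$ to $s$, and changes nothing else. Exchanging the spins gives an eraser for $\chi_+$.

*Amplifier.* Take $\nu=2$ and $\vartheta=-\pi/4$, and write $u=e^{-2i\tau}v$. Then $v'=-\bar v$. Up to a final rotation, $\operatorname{Im}\chi_+$ is multiplied by $G=e^\Theta$ and $\operatorname{Re}\chi_+$ by $1/G$.

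Following the amplifier by both erasers shows that, for every $G\ge1$, the map

$$\mathcal M_G(\chi,\varphi,s)=\left(0,\ \varphi,\ s+\frac\mu2\left[G^{-2}(\operatorname{Re}\chi_+)^2+G^2(\operatorname{Im}\chi_+)^2+|\chi_-|^2\right]\right) \tag{7}$$

is available in time zero.

**Proof of the Proposition**

Apply $\mathcal M_1$, so that $\chi=0$. Displace $\chi_+$ by $B>0$. For a time $t$, apply the constant forcing $h_+=[\kappa_X+i(\varepsilon_X+B^2+S)]B$, and then displace $\chi_+$ by $-B$. Taylor expansion of Eq. (1) gives

$$\chi_+=-it\left[B(s-S)+\varphi_+\right]+O(t^2),\qquad \chi_-=O(t),$$

while $\varphi$ and $s$ change by $O(t)$. At fixed $B$, these estimates are uniform on compact sets.

Now apply $\mathcal M_G$ with $G=L/t$ and let $t\to0$. By Eq. (7), the limit returns $\chi$ to zero, leaves $\varphi$ unchanged, and adds

$$\tfrac\mu2L^2\left[B(s-S)+\operatorname{Re}\varphi_+\right]^2$$

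to $s$. Choosing $L^2=2/(\mu\ell B^2)$ and letting $B\to\infty$ gives the map (5).

The deficit $d=S-s$ becomes $d-d^2/\ell$, which lies in $[0,\ell/4]$ whenever $d\in[0,\ell]$. Composing $m$ such maps, with $\ell$ divided by four each time, proves the claim. ∎

**Draining the photon field**

With all controls off,

$$\frac{d|z|^2}{dt}=-2\kappa_X|\chi|^2-2\kappa_C|\varphi|^2-4b|\chi_+|^2|\chi_-|^2 .$$

If $s\ge0$ initially, it stays non-negative and $V=s+\frac\mu2|z|^2$ does not increase. The map $\mathcal M_1$ conserves $V$.

A *cycle* starts from $\chi=0$ and $|\varphi|=p$, and consists of free evolution followed by $\mathcal M_1$. After removing the common phase $e^{-i\varepsilon_Ct}$, the free equations read

$$\dot\chi=-i\varphi-P\chi,\qquad \dot\varphi=-i\chi-Q\varphi .$$

The matrix $P$ is diagonal with non-negative real part, and

$$\|P\|\le\kappa_X+|\varepsilon_X-\varepsilon_C|+s+\max(1,|c|)\,|\chi|^2,\qquad \|Q\|\le\kappa_C+|j| .$$

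*General parameters.* Let $\Lambda\ge1$ bound both norms. It can be chosen from the initial $V$ and $|z|$, independently of $\gamma$, and it serves for all cycles. Since $|z|\le p$, we have $|\chi(t)|\le pt$ and $|\varphi(t)-\varphi(0)|\le p(\Lambda t+t^2/2)$. Hence

$$|\chi(t)+it\varphi(0)|\le p\left(\Lambda t^2+t^3/6\right).$$

At $t=1/(4\Lambda)$ this gives $|\chi|\ge pt/2$, and so $|\varphi|^2\le(1-t^2/4)p^2$. Repeated cycles thus reach $|z|\le\eta$ in a time at most $C[1+\ln(1/\eta)]$.

*Explicit bound.* From $d|\chi|/dt\le|\varphi|\le\sqrt{p^2-|\chi|^2}$ we obtain $|\chi(t)|\le p\sin t$ for $t\le\pi/2$. Variation of constants about the pure Rabi oscillation gives

$$\varphi(\pi/2)=\int_0^{\pi/2}\left[i\cos t\;P\chi-\sin t\;Q\varphi\right]dt .$$

The integrals of $\cos t\sin t$, $\cos t\sin^3t$ and $\sin t$ over this interval are $1/2$, $1/4$ and $1$. For the constants (4), $|c|<1$ and $\varepsilon_X=\varepsilon_C$. If also $s\le0.037$, then

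$$|\varphi(\pi/2)|\le p\left[\frac{\kappa+0.037}{2}+\frac{p^2}{4}+\kappa+j\right]\le p\left(0.04+\frac{p^2}{4}\right). \tag{8}$$

Each such cycle lasts $\pi/2$ time units, or 0.591 ps. Starting from $p^2\le1.8$, the successive bounds on $p$ are

$$0.66,\qquad 0.099,\qquad 0.0043,\qquad 0.00018 . \tag{9}$$

**Proof of Theorem 1**

Equation (3) gives $\dot r\ge-\gamma r$. Starting from $E_1$, we therefore need $r_1e^{-\gamma T}\le r_k+\eta$, which is the lower bound.

For the upper bound, displace by $-z_1$, so that $V\le R$ for every stored state. Apply $\mathcal M_1$, and drain until $|z|\le\eta'=\eta/(2+\mu)$. Now $0\le r\le R$, and the Proposition brings $r$ into $[R-\eta/2,R]$.

Wait with no drive for a time $\gamma^{-1}\ln(R/r_k)$. The residual field adds at most $\mu\eta'^2/4$ to $r$, so that $|r-r_k|\le\eta/2$ at the end. Finally, displace by $z_k$. The error is at most $\eta/2$, which leaves room to approximate all the maps by a smooth drive. ∎

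**Proof of Theorem 2**

Let $N=\max_K|\varphi|^2$, $S_1=\max_K(s+\frac\mu2|\chi|^2)$ and $r_{\min}=\min_kr_k$. Fix $\zeta>0$ with $\zeta\le\min(\eta/2,10^{-3})$, and compose the following maps.

1. Apply $\mathcal M_1$, and level $s$ into $[S_1-\zeta,S_1]$.
2. Use $q$ to shift $s$ into $[0,\zeta]$.
3. Drain the photon field. Throughout this step, $0\le s\le S_2=\zeta+\mu N/2$.
4. Level $s$ into $[S_2-\zeta,S_2]$, and use $q$ to shift it into $[r_{\min}-\zeta,r_{\min}]$.
5. Displace $\chi_+$ by $\sqrt{2(r_k-r_{\min})/\mu}$ and apply $\mathcal M_1$. This raises $s$ by $r_k-r_{\min}$.
6. Displace by $z_k$.

The final state has $|s-r_k|\le\zeta$, and $|z-z_k|$ equals the residual photon amplitude of step 3. Only step 3 takes time.

Steps 1–4 do not involve $k$, and steps 5–6 do not use $q$. Choose smooth approximations to the $M$ versions of steps 5–6, and then one sufficiently accurate approximation to steps 1–4. This proves (a).

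For the constants (4) and $N\le1.8$, we have $S_2\le0.037$, so Eqs. (8) and (9) apply. Three cycles last 1.78 ps and leave at most 0.0043. Four cycles last 2.37 ps and leave at most 0.00018. Both the times and the errors are strictly below those claimed, which proves (b).

For (c), let $K$ contain the closed $\xi$-balls about all the $E_k$. By stability, there is an $\eta$ such that a trajectory starting within $\eta$ of any $E_k$ stays within $\xi$ of it. By Eq. (6), the evolution between writes is the original autonomous one. Each write thus ends within $\eta$ of its target, and the next starts in $K$. Induction completes the proof. ∎

*Size of the shift.* A write adds $D=\int_0^Te^{-\gamma(T-t)}q\,dt$ to $\rho$. Since $\dot s\ge-\gamma s-q$, passing from $r_{\max}$ to $r_{\min}$ requires $D\ge r_{\max}e^{-\gamma T}-r_{\min}-\eta$.

Steps 2 and 4 give $D\le S_1+\mu N/2-r_{\min}$, up to an arbitrarily small error. For small neighbourhoods of the stored states, the steady-state bounds below make this less than $r_{\max}-r_{\min}+0.06$.

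**Proof of the Corollary**

Suppose that $\psi$ solves the single-mode equation with shift $r-\rho$ and drive $F$. Then $\psi e^{-i\int\rho\,dt}$ solves it with shift $r$ and drive $Fe^{-i\int\rho\,dt}$. Intensities and polarization are the same for the two solutions.

The proofs of Eqs. (5) and (7) carry over with $\varphi$ deleted. The coupling $j$ contributes only $O(A^{-1})$ to the rescaled strong-pulse equations. During the probe it contributes $O(t)$ to $\psi_-$ and $O(t^2)$ to $\psi_+$. Step 3 is no longer needed, so the whole write is available in time zero. ∎

**Steady states for the published parameters**

Let $x=|\chi_+|^2$, $y=|\chi_-|^2$ and $n=x+y$. In a steady state $r=\lambda xy$, with $\lambda=\mu b/\gamma=10.5$.

Equation (2) gives $|\varphi|\le(|F|+\sqrt n)/(\varepsilon-j)$. Multiplying Eq. (1) by $\bar\chi_\sigma$, summing over spins and taking the imaginary part gives

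$$\varepsilon n+n^2+xy\left[\lambda n-2(1-a)\right]\le\sqrt n\,|\varphi| .$$

If $n\ge0.765$, the bracket is positive, and so

$$\varepsilon+n\le\frac{1+|F|/\sqrt n}{\varepsilon-j}.$$

For $|F|\le0.15$, the left side exceeds 1.536 and the right side is below 1.531, a contradiction. Every such steady state therefore has $n<0.765$, $|\varphi|^2<1.8$ and $|z|^2<2.6$.

For $j=0$, eliminating $\varphi$ gives

$$|F_+|^2=x\left|1+(\kappa+i\varepsilon)\left[\kappa+cy+i(\varepsilon+x+\lambda xy)\right]\right|^2,$$

and the same equation for $F_-$ with $x$ and $y$ exchanged. On the lower symmetric branch, $|F_\pm|^2$ peaks at about 0.0078 near $x=y=0.087$, which corresponds to $|F|\approx0.125$.

At $|F_\pm|^2=0.0064$, substitution confirms the solutions $(x,y)\approx(0.200,0.200)$, $(0.547,0.0198)$ and $(0.0198,0.547)$ used in the text. Since $\frac\mu2|z_i-z_1|^2<0.21$, these states have $R=r_1$. They serve only as an illustration and do not enter the proofs.
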